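\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bbE}{{\mathbb E}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\pagestyle{plain}

\title{Permutation patterns and switches in the Wilf order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\Av_n(\pi)$ for the set of permutations of $\{1,2,\ldots,n\}$ avoiding a pattern $\pi$. Two patterns $\pi,\pi'$ \emph{switch} each time that $\#\Av_n(\pi)-\#\Av_n(\pi')$ changes sign as $n$ grows. In 2002, Stankova and West found pairs of patterns which switch, and conjectured that no pair does so twice. We disprove this conjecture and show that the number of switches is unbounded. In fact, for any finite list of rankings of $d$ objects and every sufficiently large $k$, there are $d$ patterns of length $k$ whose avoidance numbers pass through these rankings in turn. The ranking of their Stanley--Wilf limits can be prescribed as well. The construction rests on a family of permutation statistics which are recorded exactly by the avoidance numbers and which add over direct sums. The proofs use inclusion-exclusion, Poisson point processes, and convexity.
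\end{abstract}

\section{Introduction}
\label{intro}

Let us first fix terminology. Put $[n]=\{1,2,\ldots,n\}$ and write $\fS_n$ for the set of permutations $\sigma=\sigma(1)\sigma(2)\ldots\sigma(n)$ of $[n]$, calling $n$ their \emph{length}. Two equally long sequences, each consisting of distinct real numbers, are \emph{order isomorphic} if their terms come in the same relative order. A \emph{copy} of the \emph{pattern} $\pi\in\fS_k$ in $\sigma$ is a subsequence order isomorphic to $\pi$, and $\sigma$ \emph{contains} or \emph{avoids} $\pi$ according to whether a copy exists. Thus $52413$ contains $231$, with copy $241$, but avoids $123$. Set
$$
\Av_n(\pi)=\{\sigma\in\fS_n\ |\ \mbox{$\sigma$ avoids $\pi$}\}
\qquad\mbox{and}\qquad
p_n(\pi)=1-\frac{\#\Av_n(\pi)}{n!}.
$$
So $p_n(\pi)$ is the probability that a uniformly random element of $\fS_n$ contains $\pi$, and it is nondecreasing in $n$. By work of Arratia~\cite{arr} and Marcus and Tardos~\cite{mt}, the \emph{Stanley--Wilf limit}
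$$
L(\pi)=\lim_{n\to\infty}\big(\#\Av_n(\pi)\big)^{1/n}
$$
exists and is finite.

Patterns $\pi$ and $\pi'$ are \emph{Wilf equivalent} if the difference
$$
\#\Av_n(\pi)-\#\Av_n(\pi')
$$
vanishes for every $n$. When it does not, one would like to say which of the two is easier to avoid, but the answer may depend on $n$. We say that $\pi$ and $\pi'$ \emph{switch at least $N$ times} if there are $n_0<n_1<\cdots<n_N$ at which the difference is nonzero and alternates in sign.

Short patterns of equal length never switch. Those in $\fS_3$ are all Wilf equivalent. Those in $\fS_4$ fall into three classes, and B\'ona~\cite{bon} showed that
$$
\#\Av_n(1342)\le\#\Av_n(1234)\le\#\Av_n(1324)
$$
for all $n$. Stankova and West~\cite{sw} discovered by computation that longer patterns can behave differently: for instance, $53241$ and $43251$ change order at $n=13$. They conjectured that no two patterns switch more than once. The problem is restated in Steingr\'{\i}msson's survey~\cite{ste}, whose formulation we follow. To our knowledge, no pair with two switches has been found since.

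We will show that the conjecture is false, and that there is no restriction at all on the finite sequences of rankings which can occur. Suppose that $\rho_1,\ldots,\rho_r\in\fS_d$ are given. We find constants $0<c_1<\cdots<c_r$ such that, for every large $k$, there are $\pi_1,\ldots,\pi_d\in\fS_k$ for which
$$
\#\Av_n(\pi_1),\ \#\Av_n(\pi_2),\ \ldots,\ \#\Av_n(\pi_d)
$$
is order isomorphic to $\rho_j$ when $n=\lfloor c_jk^2\rfloor$. At the same time, $L(\pi_1),\ldots,L(\pi_d)$ can be put in any desired order. This is Theorem~\ref{main}. The case $d=2$ gives pairs with arbitrarily many switches.

Our use of inflations follows the paper of Dokos, Dwyer, Johnson, Sagan, and Selsor~\cite{ddjss} on Wilf equivalence refined by a permutation statistic. Those authors tell patterns apart by noticing that the first term of the avoidance sequence which depends on $\pi$ records a statistic of $\pi$ itself. For example, the distribution of the inversion number over $\Av_k(\pi)$ determines $\inv\pi$ when $\pi\in\fS_k$. They then compute with inflations, where statistics add up to a simple correction and generating functions multiply. Both steps have analogues for the unrefined numbers $\#\Av_n(\pi)$. For each even $\ell\ge4$ we find a class of patterns on which the first informative term is the one with $n=k+\ell$, and we identify the statistic which it records. We then show that a suitable generating function is nearly multiplicative over long inflations of an increasing permutation. As a result, different values of $\ell$ can be made to govern different ranges of $n$.

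The statistics are introduced in the next section. Section~\ref{gf} treats the generating function, and Section~\ref{quad} converts it into an estimate for $p_n(\pi)$ when $n$ is a small multiple of $k^2$. The main theorem is proved in Section~\ref{order}. We close with some remarks and open questions.

\section{The cycle statistic}
\label{stat}

We identify $\pi\in\fS_k$ with its \emph{diagram}, the set of points $(i,\pi(i))$. Any finite set of points in the plane, no two on a horizontal or vertical line, determines a permutation. So it makes sense to speak of copies of $\pi$ in such a set. The $i$th point from the left in a copy is said to play \emph{role} $i$.

The inflation $12\ldots m[\beta_1,\ldots,\beta_m]$ is obtained by placing the diagrams of $\beta_1,\ldots,\beta_m$ so that each lies entirely northeast of its predecessor. We use the customary abbreviation $\beta_1\oplus\cdots\oplus\beta_m$ for this \emph{direct sum}, and write $\beta^{\oplus m}$ when all the \emph{components} $\beta_i$ equal $\beta$. For example, $231\oplus21=23154$.

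\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1,>=stealth]
\foreach \x/\y in {1/2,2/4,3/1,4/3}
  \node[circle,draw,inner sep=2pt] (p\x) at (\x,\y) {$\x$};
\foreach \x/\y in {1/2,2/3,3/4} \draw[->] (p\x)--(p\y);
\foreach \x/\y in {3/1,1/4,4/2} \draw[->,dashed] (p\x)--(p\y);
\end{tikzpicture}
\caption{The graph $G(2413)$, with horizontal edges solid and vertical edges dashed}
\label{graph:fig}
\end{center}
\end{figure}

A \emph{graph} will be a finite vertex set with two irreflexive binary relations, whose elements are called \emph{horizontal} and \emph{vertical edges}. Isomorphisms must respect the kind and the direction of each edge, and subgraphs need not be induced. Paths, cycles, distances, and connectedness ignore directions. In particular, two different edges with the same ends form a cycle of length $2$.

The \emph{incidence graph} $G(\pi)$ of Ahal and Rabinovich~\cite{ar} has vertex set $[k]$, horizontal edges $i\to i+1$, and vertical edges $\pi^{-1}(i)\to\pi^{-1}(i+1)$, where $1\le i<k$. It is the union of two directed Hamiltonian paths, and their ends
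$$
1,\quad k,\quad \pi^{-1}(1),\quad \pi^{-1}(k)
$$
will be called \emph{terminals}. A cycle is \emph{alternating} if its edges are alternately horizontal and vertical. In Figure~\ref{graph:fig}, the cycle $1,2,4,3$ is alternating. Our statistic is
$$
\cyc_\ell\pi=\mbox{the number of cycles of length $\ell$ in $G(\pi)$}.
$$

From now on, $\ell$ denotes an even integer with $\ell\ge4$. Call $\pi$ \emph{$\ell$-sparse} if
\begin{enumerate}
\item[(S1)] every cycle of $G(\pi)$ of length at most $2\ell$ is alternating and has length exactly $\ell$, and
\item[(S2)] the four terminals are distinct and at pairwise distance more than $2\ell$.
\end{enumerate}

\begin{lem}
\label{add}
If $\alpha$ and $\beta$ are $\ell$-sparse then so is $\alpha\oplus\beta$, and
$$
\cyc_\ell(\alpha\oplus\beta)=\cyc_\ell\alpha+\cyc_\ell\beta.
$$
\end{lem}
\begin{proof}
The graph $G(\alpha\oplus\beta)$ is the disjoint union of $G(\alpha)$ and $G(\beta)$ together with two edges, which join two terminals of $\alpha$ to two terminals of $\beta$. A cycle using a new edge uses both. So it contains a path in $G(\alpha)$ between terminals and has length more than $2\ell$. The terminals of the sum are the four remaining old ones. A path from one of them to another must reach a second terminal of its own summand before it can stop or leave that summand. So it too has length more than $2\ell$.
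\end{proof}

To produce sparse permutations we use an edge-exchange argument of the kind introduced by Erd\H{o}s and Sachs~\cite{es} for graphs of large girth.

\begin{lem}
\label{exist}
Fix $\ell$. For all sufficiently large $b$ there are $\ell$-sparse $\alpha,\beta\in\fS_b$ with $\cyc_\ell\alpha=0$ and $\cyc_\ell\beta=1$.
\end{lem}
\begin{proof}
We work with undirected multigraphs until the last step. Let $h=2\ell+2$ and start from the horizontal path on $[b]$. Choose $s,t,x_1,\ldots,x_{\ell/2}\in[b]$ so that any two of $1,b,s,t,x_1,\ldots,x_{\ell/2}$ differ by more than $h+1$. To construct $\alpha$, let $M=\emptyset$. To construct $\beta$, let $M$ consist of the vertical edges $\{x_i+1,x_{i+1}\}$, with subscripts modulo $\ell/2$. Let $G_0$ consist of the horizontal path, the matching $M$, and an auxiliary vertex $0$ joined to $1,b,s,t$.

A cycle of $G_0$ which uses a horizontal edge other than the $\{x_i,x_i+1\}$ must traverse an entire stretch of the horizontal path between chosen vertices, and so has length more than $h$. Thus $G_0$ has no cycle of length at most $h$, except for one alternating cycle of length $\ell$ when $M\ne\emptyset$.

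Let $Y$ be a path of vertical edges which runs from $s$ to $t$, visits all of $[b]$, and contains $M$. Call a cycle of $G_0\cup Y$ \emph{bad} if it uses an edge of $Y\setminus M$. Choose $Y$ so that the minimum length $g$ of a bad cycle is as large as possible and, subject to this, so that there are as few bad cycles of length $g$ as possible. We claim that $g>h$.

If not, take an edge $vv'$ of $Y\setminus M$ on a bad cycle of length $g$. All degrees are at most $4$. So, when $b$ is large, $Y\setminus M$ has an edge $ww'$ both of whose ends are at distance more than $h$ from $\{v,v'\}$. Name the vertices so that $v$ precedes $v'$ and $w$ precedes $w'$ on $Y$. Replacing $vv'$ and $ww'$ by $vw$ and $v'w'$ reverses a segment of $Y$ and gives another admissible path.

Suppose some cycle of length at most $g$ uses a new edge. Removing its new edges leaves one or two paths of the old graph which are too short to connect $\{v,v'\}$ with $\{w,w'\}$. Hence it uses both new edges, and one of the two paths goes from $v$ to $v'$. Together with the old edge $vv'$, this path forms a bad cycle of $G_0\cup Y$ of length less than $g$, which is impossible. So the exchange destroys a bad cycle of length $g$ and creates no cycle of length at most $g$. This contradicts the choice of $Y$ and proves the claim.

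Now take the permutation which sends the $i$th vertex of $Y$ to $i$. Its incidence graph is $G_0\cup Y$ with the vertex $0$ deleted, so (S1) holds and $\cyc_\ell$ has the required value. A path of length at most $2\ell$ between terminals would give a cycle through $0$ of length at most $h$. So (S2) holds too.
\end{proof}

Next we show that the small subgraphs of a sparse permutation carry no information other than its length and its $\ell$-cycles. An \emph{embedding} of a graph $H$ in $G(\pi)$ is an injection on vertices which takes each edge to an edge of the same kind and direction. Let $e(H,\pi)$ be the number of embeddings.

\begin{lem}
\label{embed}
Suppose $H$ has at most $\ell$ vertices and is not a cycle of length $\ell$. Then $e(H,\pi)$ is the same for all $\ell$-sparse $\pi\in\fS_k$. Consequently, so is the number of subgraphs of $G(\pi)$ isomorphic to $H$.
\end{lem}
\begin{proof}
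The second statement follows from the first on dividing by the number of automorphisms of $H$. For the first, we induct on the number of vertices, the cases of zero and one vertex being trivial.

Suppose $H$ is the disjoint union of nonempty graphs $H_1$ and $H_2$. Sorting pairs of embeddings by how their images overlap gives
$$
e(H_1,\pi)\,e(H_2,\pi)=e(H,\pi)+\sum_{H'}e(H',\pi).
$$
Here there is one $H'$ for each nonempty partial matching between the vertices of $H_1$ and those of $H_2$, obtained by identifying matched vertices. Every graph in this equation other than $H$ has fewer vertices than $H$, so induction applies.

Suppose next that $H$ contains a cycle. By our hypotheses it contains one of length less than $\ell$, and so $e(H,\pi)=0$.

It remains to treat trees. An edge at a given vertex has one of four \emph{types}, according to whether it is horizontal or vertical and whether it enters or leaves. For each type $\tau$, one terminal $t_\tau$ of $G(\pi)$ has no edge of that type, and every other vertex has exactly one. So $e(H,\pi)=0$ if some vertex of $H$ has two edges of the same type. Assume that this does not happen.

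Let $\psi$ embed a proper subtree of $H$, and try to extend $\psi$ across one further edge, of type $\tau$ at the vertex $v$ of the subtree. This is impossible if $\psi(v)=t_\tau$. Otherwise it can be done in exactly one way. Indeed, the edge of type $\tau$ at $\psi(v)$ has not been used, and its other end is not in the image of $\psi$ because $G(\pi)$ has no cycle of length less than $\ell$.

Now let $w$ be a leaf of $H$, attached by an edge of type $\tau$ at $v$. Exactly one embedding of $H-w$ sends $v$ to $t_\tau$. To see this, grow the embedding outward from $v$. No edge of type $\tau$ is needed at $v$, and by (S2) no other terminal is reached. Therefore $e(H,\pi)=e(H-w,\pi)-1$, which completes the induction.
\end{proof}

We connect subgraphs with avoidance by inclusion-exclusion, in the spirit of the cluster method of Goulden and Jackson~\cite{gj}. Let $\chi$ of a statement or event be its indicator. For a fixed $\pi\in\fS_k$ and any permutation $\theta$, define
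$$
\mu(\theta)=\sum_{B\subseteq\theta}(-1)^{\#(\theta\setminus B)}\chi(\mbox{$B$ contains $\pi$})
\qquad\mbox{and}\qquad
\kappa_j(\pi)=\sum_{\theta\in\fS_{k+j}}\mu(\theta).
$$
Note that $\kappa_0(\pi)=1$. By M\"obius inversion, $\chi(\mbox{$\sigma$ contains $\pi$})$ is the sum of $\mu$ over the patterns formed by all subsets of $\sigma$. Averaging over $\sigma\in\fS_n$ gives
\begin{equation}
\label{pn}
p_n(\pi)=\sum_{j\ge0}\binom{n}{k+j}\frac{\kappa_j(\pi)}{(k+j)!}.
\end{equation}
Call $\theta$ a \emph{cluster} if each of its points lies in a copy of $\pi$. If some point lies in no copy, then inserting it in or deleting it from $B$ is a sign-reversing involution. So $\mu(\theta)=0$ unless $\theta$ is a cluster.

The following objects describe clusters without reference to $\pi$. Let $H$ be a subgraph of an incidence graph. A \emph{horizontal run} of $H$ is a connected component, possibly a single vertex, of what remains when the vertical edges are deleted. \emph{Vertical runs} are defined likewise. An \emph{arrangement on $H$ of excess $j$} consists of disjoint sets $Z_v$, one for each vertex $v$ of $H$, with
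$$
\#Z_v\ge2\qquad\mbox{and}\qquad\sum_v(\#Z_v-1)=j,
$$
together with a linear order on $\bigcup_{v\in R}Z_v$ for each horizontal run $R$ and for each vertical run $R$. Arrangements which differ only by renaming elements within the $Z_v$ are considered equal. When discussing an edge $v\to w$, we compare elements of $Z_v$ and $Z_w$ in the order belonging to the run which contains that edge.

A \emph{solution} is a choice of one element from each $Z_v$ such that, for every edge $v\to w$, the element chosen from $Z_v$ precedes the one chosen from $Z_w$. The edge $v\to w$ is \emph{tangled} if some element of $Z_w$ precedes some element of $Z_v$. An arrangement is \emph{proper} if every element lies in a solution and every edge is tangled. With $Z=\bigcup_vZ_v$, the \emph{weight} of an arrangement is
$$
\sum_{B\subseteq Z}(-1)^{\#(Z\setminus B)}\chi(\mbox{$B$ contains a solution}).
$$
Let $u_j(H)$ be the total weight of the proper arrangements on $H$ of excess $j$. It depends only on $j$ and the isomorphism class of $H$.

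\begin{lem}
\label{cluster}
If $\pi$ is $\ell$-sparse and $j\le\ell$, then
$$
\kappa_j(\pi)=\sum_Hu_j(H),
$$
summed over all subgraphs $H$ of $G(\pi)$ with at most $j$ vertices.
\end{lem}
\begin{proof}
We first show that a point of $\theta\in\fS_{k+j}$ plays the same role in all copies of $\pi$ which contain it. (That widely spaced diagrams are rigid in this way also underlies the work of Bevan, Homberger, and Tenner~\cite{bht}.) A point in role $i$ has position in $[i,i+j]$ and value in $[\pi(i),\pi(i)+j]$. So two roles $i\ne i'$ for one point would satisfy $|i-i'|\le\ell$ and $|\pi(i)-\pi(i')|\le\ell$. Follow the vertical path from $i$ toward $i'$ until it first returns to the horizontal path between $i$ and $i'$. This yields a cycle of length at most $2\ell$ made of one vertical and one horizontal path. Such a cycle is alternating only if it has length $2$, and so (S1) is violated.

Now let $\theta\in\fS_{k+j}$ be a cluster, and partition its points into sets $Z_1,\ldots,Z_k$ by role. Define tangled edges of $G(\pi)$ as above, using the left-to-right order for horizontal edges and the bottom-to-top order for vertical ones. If $\#Z_v=1$ then the point of $Z_v$ is in every copy, so no edge at $v$ is tangled. Thus the vertices with $\#Z_v\ge2$ and the tangled edges form a subgraph $H$ with at most $j$ vertices. Restricting the two orders of $\theta$ to the runs gives a proper arrangement on $H$.

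Suppose the horizontal edge $i\to i+1$ is not tangled. Since every point lies in a copy, all of $Z_1\cup\cdots\cup Z_i$ is then to the left of all of $Z_{i+1}\cup\cdots\cup Z_k$. So the left-to-right order of $\theta$ is found by concatenating the orders of the horizontal runs and the singletons $Z_v$ with $v\notin H$, in the sequence in which they occur along the horizontal path. The same holds vertically. Hence $H$ and the arrangement determine $\theta$.

Conversely, take any subgraph $H$ with a proper arrangement of excess $j$. Add a singleton $Z_v$ for each $v\notin H$ and concatenate as above to obtain $\theta\in\fS_{k+j}$. A choice of one point from each of the $k$ sets is a copy of $\pi$, with the point from $Z_v$ in role $v$, precisely when it respects every edge of $G(\pi)$. This is automatic for edges not in $H$. So the solutions extend to copies, and these cover $\theta$. Because roles are unique, there are no other copies. It follows that $\theta$ is a cluster which gives back $H$ and the arrangement, and that $\mu(\theta)$ is the weight of the arrangement.
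\end{proof}

\begin{lem}
\label{cycle}
If $H$ is an alternating cycle of length $\ell$, then $u_\ell(H)=-1$.
\end{lem}
\begin{proof}
Every $Z_v$ has two elements, and every run is a single edge $v\to w$. In a proper arrangement the order on $Z_v\cup Z_w$ starts in $Z_v$ and ends in $Z_w$, since each element lies in a solution. As the edge is tangled, the four elements must come from $Z_v,Z_w,Z_v,Z_w$ in that order. Say that the edge \emph{marks} the middle two. The only condition which this edge imposes on a solution is that its two marked elements are not both chosen.

At each vertex $v$ the two edges mark either different elements or the same one, and we call $v$ \emph{split} or \emph{doubled} accordingly. These $\ell$ binary choices determine the arrangement. We may sum over all $2^\ell$ possibilities, since the weight is zero when some element lies in no solution.

Suppose all vertices are split. Choosing an element of $Z_v$ then amounts to assigning to $v$ one of its two edges, and we have a solution when no edge is assigned twice. So there are exactly two solutions $S$ and $S'$, one for each way of going around the cycle, and they partition $Z$. Thus
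$$
\chi(\mbox{$B$ contains a solution})=\chi(S\subseteq B)+\chi(S'\subseteq B)-\chi(B=Z),
$$
and the weight is $0+0-1=-1$.

Now suppose some vertices are doubled. For each doubled $v$, let $x_v$ be the unmarked element of $Z_v$ and $y_v$ the twice marked one. In any solution $y_v$ may be replaced by $x_v$. So the sets $B$ containing some $x_v$ cancel in pairs, by inserting or deleting $y_v$ for the smallest such $v$. If $B$ contains no $x_v$, then a solution in $B$ would carry more than $\ell$ marks. Two of them would come from the same edge, which is forbidden. So the weight is zero.
\end{proof}

We can now identify the first term of the avoidance sequence which distinguishes sparse patterns.

\begin{thm}
\label{first}
Let $\pi,\pi'\in\fS_k$ be $\ell$-sparse. Then $\kappa_j(\pi)=\kappa_j(\pi')$ for $j<\ell$, and
$$
\kappa_\ell(\pi)-\kappa_\ell(\pi')=-(\cyc_\ell\pi-\cyc_\ell\pi').
$$
It follows that $\#\Av_n(\pi)=\#\Av_n(\pi')$ for $n<k+\ell$, while
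$$
\#\Av_{k+\ell}(\pi)-\#\Av_{k+\ell}(\pi')=\cyc_\ell\pi-\cyc_\ell\pi'.
$$
\end{thm}
\begin{proof}
By Lemma~\ref{embed}, the subgraphs other than $\ell$-cycles contribute equally to the sums in Lemma~\ref{cluster} for $\pi$ and for $\pi'$. The $\ell$-cycles appear only when $j=\ell$. They are alternating by (S1), so each contributes $-1$ by Lemma~\ref{cycle}. The statements about $\Av_n$ now follow from~\eqref{pn}.
\end{proof}

The closest earlier result is due to Ray and West~\cite{rw}. They proved that the number of permutations in $\fS_{k+2}$ containing $\pi\in\fS_k$ is $(k^4+2k^3+k^2+4k+4-2i)/2$, where $0\le i\le k-1$ depends on $\pi$. As a check, Lemma~\ref{cluster} gives $\kappa_1=-2k$ and $\kappa_2=2k^2+4k$ for sparse $\pi$, and then~\eqref{pn} reproduces their formula with $i=0$.

\section{The generating function for inflations}
\label{gf}

The series $\sum_j\kappa_j(\pi)z^j$ need not converge. Already for $\pi=1$ we have $\kappa_j=(-1)^j(j+1)!$. So we will use a function having this series as its asymptotic expansion. For $\pi\in\fS_k$, let
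$$
P(\pi;\lambda)=\sum_{n\ge0}e^{-\lambda}\frac{\lambda^n}{n!}\,p_n(\pi).
$$
Thus $P(\pi;zst)$ is the probability that a Poisson process of intensity $z$ in an $s\times t$ rectangle contains $\pi$. All our rectangles have sides parallel to the axes. For $z>0$, define
$$
F(\pi;z)=z^{-k}\int_0^\infty\!\!\int_0^\infty e^{-s-t}P(\pi;zst)\,ds\,dt.
$$

\begin{lem}
\label{expand}
For fixed $\pi$ and $J\ge0$ we have, as $z\to0$,
$$
F(\pi;z)=\sum_{j=0}^J\kappa_j(\pi)z^j+O(z^{J+1}).
$$
\end{lem}
\begin{proof}
Substituting~\eqref{pn} in the definition of $P$ gives
$$
P(\pi;\lambda)=\sum_{j\ge0}\kappa_j(\pi)\frac{\lambda^{k+j}}{(k+j)!^2},
$$
the rearrangement being justified by $|\kappa_j|\le2^{k+j}(k+j)!$. Differentiating $P$ has the effect of replacing $p_n$ by $p_{n+1}-p_n$ in its definition. So the $N$th derivative has absolute value at most $2^N$ for $\lambda\ge0$. Taking $N=k+J+1$, Taylor's theorem shows that the terms with $j\le J$ approximate $P$ to within $(2\lambda)^N/N!$. Now put $\lambda=zst$ and use $\iint e^{-s-t}(st)^n\,ds\,dt=n!^2$.
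\end{proof}

We will twice use the multivariate Mecke formula~\cite[Theorem 4.4]{lp}. It states that if $X$ is a Poisson process with diffuse $\sigma$-finite intensity measure $\nu$ and $g\ge0$ is measurable, then
\begin{equation}
\label{mecke}
\bbE\sum g(x_1,\ldots,x_j;X)=\int\bbE\,g(x_1,\ldots,x_j;X\cup\{x_1,\ldots,x_j\})\,d\nu^j,
\end{equation}
where the sum is over all $j$-tuples of distinct points of $X$.

Let $\pi=\beta_1\oplus\cdots\oplus\beta_m$ have nonempty components, and let $X_1,\ldots,X_m$ be independent Poisson processes of intensity $z$ in the plane. A \emph{chain} is a sequence $C_1,\ldots,C_m$ in which $C_i$ is a copy of $\beta_i$ in $X_i$ and each $C_{i+1}$ lies entirely northeast of $C_i$. The next result says that giving each component its own process changes nothing. It is an instance of the strong Markov property of the Poisson process. The region $U$ in the proof is a continuous version of the board used by Backelin, West, and Xin~\cite{bwx} to handle direct sums.

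\begin{lem}
\label{color}
The probability that an $s\times t$ rectangle $R$ contains a chain is $P(\pi;zst)$.
\end{lem}
\begin{proof}
Restrict all processes to $R$, and let $X$ be one more process of intensity $z$. An \emph{upper set} is a measurable $V\subseteq R$ which contains every point of $R$ weakly northeast of one of its points. A copy or chain \emph{starts in $V$} if the southwest corner of its bounding box lies in $V$. We show by induction on $m$ that, for every upper set $V$, a copy of $\pi$ in $X$ starting in $V$ exists with the same probability as a chain starting in $V$. The case $m=1$ is trivial.

Let $m\ge2$ and $\pi'=\beta_2\oplus\cdots\oplus\beta_m$. Let $U(X)$ be the upper set of all points of $R$ lying strictly northeast of some entire copy of $\beta_1$ in $X$ which starts in $V$. Let $g(U,Y)$ be the indicator that $Y$ has a copy of $\pi'$ starting in $U$. Then $X$ has a copy of $\pi$ starting in $V$ exactly when $g(U(X),X\cap U(X))=1$.

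A copy of $\beta_1$ having a point in $U(X)$ has its northeast corner strictly northeast of that of another admissible copy. So $U(X)$ is generated by the copies disjoint from it, and copies meeting it add nothing. Hence $U(X')=U(X)$ whenever the finite set $X'$ agrees with $X$ outside $U(X)$. It follows that $Y=X\cap U(X)$ is the only subset of $X$ for which $X'=X\setminus Y$ satisfies both $X'\cap U(X')=\emptyset$ and $Y\subseteq U(X')$. Summing over $Y$ and applying~\eqref{mecke} gives
\begin{align*}
&\bbE\,g(U(X),X\cap U(X))\\
&\qquad=\bbE\Big[\chi(X\cap U(X)=\emptyset)\sum_{j\ge0}\frac{z^j}{j!}\int_{U(X)^j}g(U(X),\{y_1,\ldots,y_j\})\,dy\Big]\\
&\qquad=\bbE\big[\chi(X\cap U(X)=\emptyset)\,e^{z|U(X)|}\,\bar g(U(X))\big].
\end{align*}
Here $|U|$ denotes area, and $\bar g(U)=\bbE\,g(U,X\cap U)$ for nonrandom $U$. The same computation applied to the function $(U,Y)\mapsto\bar g(U)$ ends in the same expression. So the probability we want is $\bbE\,\bar g(U(X))=\bbE\,\bar g(U(X_1))$. By induction, this is the probability of a chain starting in $V$.
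\end{proof}

We now express $F$ as the probability that none of a family of rare local events occurs. Call a collection of intervals of integers \emph{separated} if no two of them overlap or are adjacent.

\begin{lem}
\label{events}
Let $\beta_1,\ldots,\beta_m\in\fS_b$ and $z>0$. There are events $B_I$, indexed by the nonempty intervals $I\subseteq[m]$, with the following properties. In them, $A_T$ denotes the event that no $B_I$ with $I\subseteq T$ occurs.
\begin{enumerate}
\item[(a)] For $i\le j$ we have $\Pr(A_{[i,j]})=F(\beta_i\oplus\cdots\oplus\beta_j;z)$.
\item[(b)] If $J_1,\ldots,J_p$ are separated, then the families $\{B_I\ |\ I\subseteq J_i\}$ for $1\le i\le p$ are mutually independent.
\item[(c)] We have $\Pr(B_I)\le(4^{b+1}z)^{\#I}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pi=\beta_1\oplus\cdots\oplus\beta_m$ and $k=bm$. Give every point of $X_1,\ldots,X_m$ an independent \emph{cost}, uniform on $[0,1]$, and let the cost of a chain be the sum of the costs of its points. Almost surely, a rectangle which contains a chain contains exactly one cheapest chain. So, by Lemma~\ref{color}, $P(\pi;zst)$ is the expected number of cheapest chains in $[0,s]\times[0,t]$. By~\eqref{mecke}, this equals $z^k$ times the integral over
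$$
0=x_0<x_1<\cdots<x_{k+1}=s,\qquad 0=y_0<y_1<\cdots<y_{k+1}=t
$$
of the probability that the \emph{planted chain} $C_1,\ldots,C_m$ is cheapest. The planted chain consists of the points $(x_i,y_{\pi(i)})$, which are given their own independent costs, with $C_h$ added to $X_h$.

Multiplying by $e^{-s-t}$ and integrating over $s$ and $t$ turns the $2k+2$ \emph{gaps} $x_i-x_{i-1}$ and $y_i-y_{i-1}$ into independent exponential variables of mean $1$. In the resulting probability space, $F(\pi;z)$ is the probability that the planted chain is the cheapest one in $[0,x_{k+1}]\times[0,y_{k+1}]$.

For $I=[i,j]$, consider the rectangle
$$
R_I=(x_{b(i-1)},x_{bj+1})\times(y_{b(i-1)},y_{bj+1}),
$$
which is the space available between $C_{i-1}$ and $C_{j+1}$. Let $B_I$ be the event that $R_I$ contains a chain $C'_i,\ldots,C'_j$ for $\beta_i,\ldots,\beta_j$, with $C'_h\subseteq X_h\cup C_h$ and $C'_h\ne C_h$ for every $h\in I$, which is cheaper than $C_i,\ldots,C_j$.

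If $B_I$ occurs, then we can splice in the $C'_h$ to improve the planted chain. Conversely, given a cheaper chain, split the indices at which it differs from the planted one into maximal intervals. On one such interval $I$ it must be cheaper, and then $B_I$ occurs. This proves (a) for $[1,m]$. The same argument inside $R_{[i,j]}$ proves (a) in general.

Translate each $X_h$ so that the southwest corner of $C_h$ moves to the origin. By translation invariance, the resulting processes are independent of one another and of the gaps. The events $B_I$ with $I\subseteq J$ are determined by the gaps making up the sides of $R_J$, together with the translated processes and the costs having index $h\in J$. For separated intervals these collections of variables are disjoint, which proves (b).

Finally, let $n=\#I$. If $B_I$ occurs then each $C'_h$ includes an unplanted point of $X_h$, and these $n$ points form an increasing sequence in $R_I$. If $R_I$ has sides $S$ and $S'$, the conditional expected number of such sequences is $(zSS')^n/n!^2$. The sides are independent, and each is a sum of $bn+1$ gaps, so $\bbE S^n=(bn+n)!/(bn)!$. Thus
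$$
\Pr(B_I)\le z^n\binom{(b+1)n}{n}^2\le(4^{b+1}z)^n,
$$
which is (c).
\end{proof}

Although $F$ is not multiplicative over direct sums, the next theorem shows that it comes close. The proof is a one-dimensional cluster expansion; see~\cite{kp} for the general theory, which we will not need. Define $z_b$ by $2^{b+3}\sqrt{z_b}=1/40$.

\begin{thm}
\label{free}
Let $\beta\in\fS_b$ and $0<z\le z_b$. Then the limit
$$
\phi(\beta;z)=\lim_{m\to\infty}\frac1m\log F(\beta^{\oplus m};z)
$$
exists and lies in $[-\log2,0]$. For fixed $h\ge2$ we have, as $z\to0$,
$$
\phi(\beta;z)=\log F(\beta^{\oplus h};z)-\log F(\beta^{\oplus(h-1)};z)+O(z^{(h+1)/2}).
$$
\end{thm}
\begin{proof}
Put $\epsilon=2^{b+3}\sqrt z\le1/40$ and $F_m=F(\beta^{\oplus m};z)$, with $F_0=F_{-1}=1$. Apply Lemma~\ref{events} with all components equal to $\beta$. For $T\subseteq[m]$, let
$$
W_T=\sum_{T'\subseteq T}(-1)^{\#(T\setminus T')}\chi(A_{T'}),
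$$
so that $\chi(A_{[m]})=\sum_TW_T$. The variable $W_T$ is the product of the $W_I$ over the maximal intervals $I$ of $T$, and these factors are independent by (b). By (a) and (b), the expectation of $W_I$ depends only on $n=\#I$. Call it $w_n$, and let $w_0=1$. Sorting the sets $T$ by the largest $n$ with $[n]\subseteq T$, we obtain
\begin{equation}
\label{renew}
F_m=\sum_{n=0}^mw_nF_{m-n-1}.
\end{equation}

We claim that $|w_n|\le\epsilon^n$. Clearly $|W_{[n]}|\le2^n$. Moreover, $W_{[n]}=0$ unless the intervals $I\subseteq[n]$ for which $B_I$ occurs cover $[n]$, since an uncovered element can be inserted in or deleted from $T'$ without affecting $\chi(A_{T'})$. List the members of a minimal cover from left to right. By minimality, those in odd positions are separated, and so are those in even positions. One of these two collections has total size at least $n/2$. A separated collection is determined by its union, so there are at most $2^n$ of them. Now (b) and (c) give
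$$
|w_n|\le2^n\cdot2^n(4^{b+1}z)^{n/2}=\epsilon^n.
$$

Let $\xi_m=F_m/F_{m-1}$. Then $\xi_0=1$, and~\eqref{renew} becomes
$$
\xi_m=1+\sum_{n=1}^m\frac{w_n}{\xi_{m-1}\cdots\xi_{m-n}}.
$$
By induction, $\xi_m\ge1-\sum_{n\ge1}(2\epsilon)^n\ge1/2$. Put $\eta=20\epsilon\le1/2$. We show by a second induction that $|\xi_m-\xi_{m-1}|\le\eta^m$ for $m\ge1$. Subtracting consecutive instances of the recursion gives
$$
\xi_m-\xi_{m-1}=\frac{w_m}{\xi_{m-1}\cdots\xi_0}+\sum_{n=1}^{m-1}w_n\,\frac{\xi_{m-n-1}-\xi_{m-1}}{\xi_{m-1}\cdots\xi_{m-n-1}}.
$$
The induction hypothesis implies $|\xi_{m-n-1}-\xi_{m-1}|\le2\eta^{m-n}$. Therefore
$$
|\xi_m-\xi_{m-1}|\le(2\epsilon)^m+4\sum_{n=1}^{m-1}(2\epsilon)^n\eta^{m-n}\le\Big(\frac1{10}+\frac49\Big)\eta^m\le\eta^m.
$$

So the $\xi_m$ converge to some $\xi\ge1/2$, and $|\xi-\xi_h|\le2\eta^{h+1}$. Hence $\phi(\beta;z)=\log\xi$ exists and satisfies the stated estimate. It is at most $0$ because each $F_m$ is a probability.
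\end{proof}

Combining this with the additivity of $\cyc_\ell$ shows that the statistic remains visible in the limit.

\begin{cor}
\label{visible}
If $\alpha,\beta\in\fS_b$ are $\ell$-sparse with $\cyc_\ell\alpha=0$ and $\cyc_\ell\beta=1$ then, as $z\to0$,
$$
\phi(\beta;z)=\phi(\alpha;z)-z^\ell+O(z^{\ell+1}).
$$
\end{cor}
\begin{proof}
Fix $m\ge1$. By Lemma~\ref{add}, Theorem~\ref{first}, and Lemma~\ref{expand},
$$
F(\beta^{\oplus m};z)-F(\alpha^{\oplus m};z)=-mz^\ell+O(z^{\ell+1}).
$$
Both functions are $1+O(z)$, so the difference of their logarithms obeys the same estimate. Now use Theorem~\ref{free} with $h=2\ell+1$.
\end{proof}

\section{Avoidance at quadratic length}
\label{quad}

We next recover $p_n(\pi)$, up to a factor $e^{o(k)}$, from the generating function. Let
$$
Q(\pi;t)=P(\pi;t^2),
$$
which is the probability that a Poisson process of intensity $1$ in a square of side $t$ contains $\pi$. Placing two squares corner to corner shows that
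\begin{equation}
\label{super}
Q(\alpha\oplus\beta;s+t)\ge Q(\alpha;s)\,Q(\beta;t).
\end{equation}
This is Hammersley's~\cite{ham} approach to increasing subsequences. When $\beta=1$, the function in the following lemma is the upper-tail rate for the longest increasing subsequence, which was studied by Sepp\"al\"ainen~\cite{sep} and by Deuschel and Zeitouni~\cite{dz}.

\begin{lem}
\label{rate}
For $\beta\in\fS_b$ and $t>0$, the limit
$$
f(\beta;t)=\lim_{m\to\infty}\frac1{bm}\log Q(\beta^{\oplus m};bmt)
$$
exists. It is a concave, nondecreasing function of $t$ with values in $(-\infty,0]$. For $u\ge z_b^{-1/2}$ we have
\begin{equation}
\label{legendre}
\sup_{t>0}\big(f(\beta;t)-2ut\big)=-2\log u+\frac1b\,\phi(\beta;u^{-2}).
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{super} and Fekete's lemma, the limit exists and equals the supremum over $m$. Since $0<Q\le1$ and $Q$ is nondecreasing, $f$ is finite, nonpositive, and nondecreasing. Inequality~\eqref{super} also shows that $f$ is midpoint concave. Being monotone, it is concave.

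For any $\pi\in\fS_k$ and $z=u^{-2}$, a change of variables gives
$$
z^kF(\pi;z)=u^2\int_0^\infty\!\!\int_0^\infty e^{-u(s+t)}P(\pi;st)\,ds\,dt.
$$
Restricting the integral to $s,t\ge v$ shows that, for all $v>0$,
\begin{equation}
\label{lower}
z^kF(\pi;z)\ge e^{-2uv}Q(\pi;v).
\end{equation}
In the other direction, $st\le v^2$ when $v=(s+t)/2$, and so
\begin{equation}
\label{upper}
z^kF(\pi;z)\le4u^2\int_0^\infty v\,e^{-2uv}Q(\pi;v)\,dv.
\end{equation}

Now take $\pi=\beta^{\oplus m}$ and $k=bm$, and let $\Lambda$ be the left side of~\eqref{legendre}. The right side is the limit of $k^{-1}\log(z^kF(\pi;z))$. Putting $v=kt$ in~\eqref{lower} shows that this limit is at least $\Lambda$. Since $f$ is a supremum over $m$, we have $e^{-2uv}Q(\pi;v)\le e^{k\Lambda}$ for all $v$. The same quantity is at most $e^{-2uv}$. So for $0<\epsilon<1$ it is at most $e^{(1-\epsilon)k\Lambda}e^{-2\epsilon uv}$. By~\eqref{upper}, the limit is at most $(1-\epsilon)\Lambda$, and we let $\epsilon\to0$.
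\end{proof}

We can now handle inflations which use several kinds of component.

\begin{thm}
\label{mixed}
Let $\beta_0,\ldots,\beta_r\in\fS_b$ with $b\ge2$, let $a_0,\ldots,a_r$ be positive reals with sum $1$, and let $0<c<z_b/25$. Suppose that for each large $k$ we have a pattern
$$
\pi=\beta_0^{\oplus m_0}\oplus\cdots\oplus\beta_r^{\oplus m_r}\oplus\gamma\in\fS_k,
$$
where $\gamma$ is arbitrary and $bm_j/k\to a_j$ for every $j$. Then, for $n=\lfloor ck^2\rfloor$,
$$
\lim_{k\to\infty}\frac1k\log p_n(\pi)=\min_{c/4\le z\le4c}\Big(2\sqrt{c/z}+\log z+\frac1b\sum_{j=0}^ra_j\phi(\beta_j;z)\Big).
$$
\end{thm}
\begin{proof}
For $t>0$, define
$$
f(t)=\sup\Big\{\sum_ja_jf(\beta_j;t_j)\ \Big|\ t_j>0,\ \sum_ja_jt_j=t\Big\}.
$$
This function is finite, nonpositive, nondecreasing, and concave. In particular it is continuous. We will show that both sides of the desired equation equal $f(\sqrt c)$.

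We start with the right side. For $u\ge0$, let $\Lambda(u)=\sup_t(f(t)-2ut)$, a nonincreasing function of $u$. In this supremum the $t_j$ vary independently. So for $u\ge u_0=z_b^{-1/2}$, equation~\eqref{legendre} gives
\begin{equation}
\label{Lambda}
\Lambda(u)=-2\log u+\frac1b\sum_ja_j\phi(\beta_j;u^{-2}).
\end{equation}
By Theorem~\ref{free}, the last term lies in $[-\frac12\log2,0]$. We have $f(\sqrt c)\le\Lambda(u)+2u\sqrt c$ for all $u\ge0$. Equality holds at $u=u_*$, where $2u_*$ is the slope of a supporting line to $f$ at $\sqrt c$. Taking $u=1/\sqrt c$ shows that
$$
\Lambda(u_*)+2u_*\sqrt c\le2+\log c.
$$
If $u_*\le u_0$, the left side would be at least $\Lambda(u_0)\ge\log z_b-1$, contrary to $c<z_b/25$. So~\eqref{Lambda} applies at $u_*$, and $x=u_*\sqrt c$ satisfies $x-1-\log x\le\frac14\log2$. This forces $1/2<x<2$. Substituting $z=u^{-2}$, we see that the minimum in the theorem is attained at $z_*=u_*^{-2}$ and equals $f(\sqrt c)$.

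Next we bound $p_n(\pi)$ from above. Let $\pi'$ be $\pi$ with $\gamma$ removed, so that $\pi'$ has length $k'=k-o(k)$. A Poisson variable of mean $ck^2$ is at least $n$ with probability tending to $1/2$. Using monotonicity of $p_n$ and then~\eqref{lower}, we get for large $k$
$$
p_n(\pi)\le p_n(\pi')\le3\,Q(\pi';k\sqrt c)\le3\,e^{2u_*k\sqrt c}\,z_*^{k'}F(\pi';z_*).
$$
Omitting the last component from each of the $r+1$ groups in $\pi'$ leaves separated intervals. So Lemma~\ref{events} (a) and (b) give
$$
F(\pi';z_*)\le\prod_jF(\beta_j^{\oplus(m_j-1)};z_*).
$$
Hence $\limsup k^{-1}\log p_n(\pi)\le2u_*\sqrt c+\Lambda(u_*)=f(\sqrt c)$.

For the lower bound, choose $t_j>0$ and $t$ with $\sum_ja_jt_j<t<\sqrt c$. Let $s=o(k)$ be the length of $\gamma$. Requiring a point in each of $s$ suitable unit squares shows that $Q(\gamma;s)\ge(1-1/e)^s$. For large $k$ we have $s+\sum_jbm_jt_j\le kt$, and so~\eqref{super} gives
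$$
Q(\pi;kt)\ge(1-1/e)^s\prod_jQ(\beta_j^{\oplus m_j};bm_jt_j)=\exp\Big(k\sum_ja_jf(\beta_j;t_j)+o(k)\Big).
$$
If $N$ is Poisson with mean $k^2t^2$, then $Q(\pi;kt)\le p_n(\pi)+\Pr(N>n)$. By the Chernoff bound, the last probability decays exponentially in $k^2$, so it is negligible. Thus $\liminf k^{-1}\log p_n(\pi)\ge\sum_ja_jf(\beta_j;t_j)$. Taking the supremum over the $t_j$ and using the continuity of $f$ gives the lower bound $f(\sqrt c)$.
\end{proof}

\section{Prescribing the order}
\label{order}

We are ready to construct the patterns. To control their Stanley--Wilf limits we quote two results, neither of which is needed for the switches themselves. Fox~\cite{fox} proved that there are absolute constants $K_1,K_2>0$ such that, for all large $s$,
\begin{equation}
\label{fox}
K_1s^{1/4}\le\max_{\tau\in\fS_s}\log L(\tau)\le K_2s.
\end{equation}
Claesson, Jel\'{\i}nek, and Steingr\'{\i}msson~\cite{cjs} showed, as a case of their bound for merges, that for all permutations $\alpha,\beta$,
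\begin{equation}
\label{merge}
\sqrt{L(\alpha\oplus1\oplus\beta)}\le\sqrt{L(\alpha\oplus1)}+\sqrt{L(1\oplus\beta)}.
\end{equation}

The proof below mixes building blocks in widely differing proportions, so that a different block dominates at each scale. Alavi, Malde, Schwenk, and Erd\H{o}s~\cite{amse} used the same device to show that the numbers of independent sets of various sizes in a graph can come in any order.

\begin{thm}
\label{main}
Let $d\ge2$, $r\ge1$, and $\rho_1,\ldots,\rho_r,\rho_\infty\in\fS_d$. There are constants $0<c_1<\cdots<c_r$ such that, for every sufficiently large $k$, there are $\pi_1,\ldots,\pi_d\in\fS_k$ with the following properties.
\begin{enumerate}
\item[(a)] For $1\le h\le r$ and $n=\lfloor c_hk^2\rfloor$, the sequence $\#\Av_n(\pi_1),\ldots,\#\Av_n(\pi_d)$ is order isomorphic to $\rho_h$.
\item[(b)] The sequence $L(\pi_1),\ldots,L(\pi_d)$ is order isomorphic to $\rho_\infty$.
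\end{enumerate}
\end{thm}
\begin{proof}
Let $\ell_j=2j+2$ for $1\le j\le r$. By Lemma~\ref{exist}, there is a single $b$ for which we can choose $\beta_0,\ldots,\beta_r\in\fS_b$ as follows. For $j\ge1$, the permutation $\beta_j$ is $\ell_j$-sparse with $\cyc_{\ell_j}\beta_j=1$, while $\beta_0$ is $\ell_r$-sparse with $\cyc_{\ell_r}\beta_0=0$. Then $G(\beta_0)$ has no cycle of length at most $2\ell_r$. So $\beta_0$ is $\ell_j$-sparse with $\cyc_{\ell_j}\beta_0=0$ for every $j$, and Corollary~\ref{visible} gives
\begin{equation}
\label{diff}
\phi(\beta_j;z)-\phi(\beta_0;z)=-z^{2j+2}(1+O(z)).
\end{equation}

Let $\delta>0$ be small and abbreviate $\bar\jmath=r+1-j$. For $i\in[d]$ and $j\in[r]$, put
$$
c_j=\delta^{\bar\jmath},\qquad a_{ij}=\rho_j(i)\,\delta^{\bar\jmath^{\,2}},\qquad a_{i0}=1-\sum_{j=1}^ra_{ij}.
$$
When $\delta$ is small enough, all the $a_{ij}$ are positive and $c_1<\cdots<c_r<z_b/25$. If $h\in[r]$ and $c_h/4\le z\le4c_h$, then
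$$
\frac{\delta^{\bar\jmath^{\,2}}z^{2j+2}}{\delta^{\bar h^2}z^{2h+2}}
=\delta^{\bar\jmath^{\,2}-\bar h^2}z^{2(\bar h-\bar\jmath)}\le16^r\delta^{(j-h)^2}.
$$
Since also $z\le4\delta$, equation~\eqref{diff} yields
\begin{equation}
\label{dominate}
\sum_{j=0}^ra_{ij}\phi(\beta_j;z)=\phi(\beta_0;z)-\delta^{\bar h^2}z^{2h+2}\big(\rho_h(i)+O(\delta)\big),
\end{equation}
uniformly in $i$, $h$, and such $z$. Fix $\delta$ so small that the term $O(\delta)$ is less than $1/3$ in absolute value.

For large $k$, let $m_{ij}=\lfloor a_{ij}(k-\sqrt k)/b\rfloor$ and define
$$
\pi_i=\beta_0^{\oplus m_{i0}}\oplus\beta_1^{\oplus m_{i1}}\oplus\cdots\oplus\beta_r^{\oplus m_{ir}}\oplus\gamma_i.
$$
Here $\gamma_i$ is, for the moment, any permutation which brings the total length to $k$. Its length is between $\sqrt k$ and $\sqrt k+(r+1)b$.

Suppose $\rho_h(i)<\rho_h(i')$. By~\eqref{dominate}, the function minimized in Theorem~\ref{mixed} with $c=c_h$ is everywhere strictly larger for $\pi_i$ than for $\pi_{i'}$. So the same is true of its minimum. Hence $p_n(\pi_i)>p_n(\pi_{i'})$ when $n=\lfloor c_hk^2\rfloor$ and $k$ is large. This says that $\#\Av_n(\pi_i)<\#\Av_n(\pi_{i'})$, and proves (a).

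To obtain (b), we choose the $\gamma_i$. Let
$$
s_i=\big\lceil(\log k)^{5^{\rho_\infty(i)}}\big\rceil,
$$
so that $b\le s_i\le\sqrt k$ for large $k$. Let $\tau_i$ maximize $L$ over $\fS_{s_i}$, and take $\gamma_i$ to be the direct sum of $\tau_i$ and an increasing permutation. Since $L$ is monotone under containment, \eqref{fox} gives $\log L(\pi_i)\ge K_1s_i^{1/4}$.

On the other hand, $\pi_i=\theta_1\oplus\cdots\oplus\theta_N$, where $N\le k$ and each component has length at most $s_i$. So $\pi_i$ is contained in $1\oplus\theta_1\oplus1\oplus\cdots\oplus1\oplus\theta_N\oplus1$. Repeated use of~\eqref{merge}, followed by~\eqref{fox}, gives
$$
\sqrt{L(\pi_i)}\le\sum_{j=1}^N\sqrt{L(1\oplus\theta_j\oplus1)}\le k\,e^{K_2(s_i+2)/2}.
$$
Thus $\log L(\pi_i)=O(s_i)$. If $\rho_\infty(i)<\rho_\infty(i')$ then $s_{i'}^{1/4}/s_i\to\infty$, and so $L(\pi_i)<L(\pi_{i'})$ for large $k$.
\end{proof}

Take $d=2$ and $r=N+1$, and let the $\rho_h$ alternate between $12$ and $21$. Part (a) of the theorem then gives the following.

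\begin{cor}
\label{switch}
For every $N$ and all sufficiently large $k$, there are two patterns in $\fS_k$ which switch at least $N$ times. In particular, the conjecture of Stankova and West that two patterns switch at most once is false.\hfill\qed
\end{cor}

\section{Concluding remarks}
\label{remarks}

\subsection{Infinitely many switches}

Stankova and West also made the weaker conjecture that no two patterns switch infinitely often; see~\cite{sw,ste}. We have not settled that conjecture. The patterns in Theorem~\ref{main} have distinct Stanley--Wilf limits, so each pair of them switches only finitely many times. What Corollary~\ref{switch} shows is that any bound on the number of switches must depend on the patterns.

\subsection{Future work}

Our patterns are very long, and the limiting argument in Section~\ref{quad} gives no estimate for how large $k$ must be. In particular, we do not exhibit a specific pair with two switches.

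\begin{question}
What is the smallest $k$ for which two patterns in $\fS_k$ switch twice? How quickly does the largest number of switches in $\fS_k$ grow with $k$?
\end{question}

Sections~\ref{gf} and~\ref{quad} apply to direct sums of arbitrary permutations, and sparseness entered only through Corollary~\ref{visible}. To carry out the construction inside a given class closed under direct sums, it would suffice to find components there whose functions $\phi$ first differ at arbitrarily high powers of $z$. A natural case is that of \emph{layered} patterns, the direct sums of decreasing permutations.

\begin{question}
Can two layered patterns switch arbitrarily many times?
\end{question}

Finally, one can weight each $\sigma\in\Av_n(\pi)$ by $q^{\inv\sigma}$, as in~\cite{ddjss}, and compare the resulting sums at a fixed real $q>0$. Our use of Poisson processes is tied to the uniform measure, which is the case $q=1$, and we do not know how many switches are possible at other values of $q$.

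\begin{thebibliography}{99}

\bibitem{ar} S. Ahal and Y. Rabinovich, On complexity of the subpattern problem, \emph{SIAM J. Discrete Math.} 22 (2008), 629--649.

\bibitem{amse} Y. Alavi, P. J. Malde, A. J. Schwenk, and P. Erd\H{o}s, The vertex independence sequence of a graph is not constrained, \emph{Congr. Numer.} 58 (1987), 15--23.

\bibitem{arr} R. Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} 6 (1999), Note 1.

\bibitem{bwx} J. Backelin, J. West, and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{bht} D. Bevan, C. Homberger, and B. E. Tenner, Prolific permutations and permuted packings: downsets containing many large patterns, \emph{J. Combin. Theory Ser. A} 153 (2018), 98--121.

\bibitem{bon} M. B\'ona, Permutations avoiding certain patterns: the case of length 4 and some generalizations, \emph{Discrete Math.} 175 (1997), 55--67.

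\bibitem{cjs} A. Claesson, V. Jel\'{\i}nek, and E. Steingr\'{\i}msson, Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, \emph{J. Combin. Theory Ser. A} 119 (2012), 1680--1691.

\bibitem{dz} J.-D. Deuschel and O. Zeitouni, On increasing subsequences of i.i.d.\ samples, \emph{Combin. Probab. Comput.} 8 (1999), 247--263.

\bibitem{ddjss} T. Dokos, T. Dwyer, B. P. Johnson, B. E. Sagan, and K. Selsor, Permutation patterns and statistics, \emph{Discrete Math.} 312 (2012), 2760--2775.

\bibitem{es} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{fox} J. Fox, Stanley--Wilf limits are typically exponential, arXiv:1310.8378 (2013).

\bibitem{gj} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc. (2)} 20 (1979), 567--576.

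\bibitem{ham} J. M. Hammersley, A few seedlings of research, in \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~I}, University of California Press, 1972, 345--394.

\bibitem{kp} R. Koteck\'y and D. Preiss, Cluster expansion for abstract polymer models, \emph{Comm. Math. Phys.} 103 (1986), 491--498.

\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{mt} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{rw} N. Ray and J. West, Posets of matrices and permutations with forbidden subsequences, \emph{Ann. Comb.} 7 (2003), 55--88.

\bibitem{sep} T. Sepp\"al\"ainen, Large deviations for increasing sequences on the plane, \emph{Probab. Theory Related Fields} 112 (1998), 221--244.

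\bibitem{sw} Z. Stankova and J. West, A new class of Wilf-equivalent permutations, \emph{J. Algebraic Combin.} 15 (2002), 271--290.

\bibitem{ste} E. Steingr\'{\i}msson, Some open problems on permutation patterns, in \emph{Surveys in Combinatorics 2013}, Cambridge University Press, 2013, 239--263; arXiv:1210.7320.

\end{thebibliography}

\end{document}
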